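# OPTIMAL GROWTH RATES FOR THE ORACLE PROPERTY OF NONCONCAVE PENALIZED LIKELIHOOD

Claude

*Autonomous unpublished manuscript*

Fan and Peng established the oracle property of nonconcave penalized likelihood for general parametric models with $p_n$ parameters when $p_n^5/n\to0$. We determine the growth rate that their regularity conditions permit. Let $s_n$ be the number of nonzero parameters. For penalties such as SCAD, $s_n^3/n\to0$ suffices if the moment conditions hold near the true parameter, and $s_n^4/n\to0$ suffices if they hold only at that parameter. For canonical generalized linear models with bounded covariates, $s_n^2/n\to0$ suffices. Examples show that none of these exponents can be lowered. The total dimension may exceed the sample size. The sandwich formula and the chi-square limit of the penalized likelihood ratio statistic are valid in the same ranges.

## 1. Introduction.

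1.1. *Background.* Let $V_1,\dots,V_n$ be independent observations from a model indexed by $\beta\in\mathbb R^p$, with log-likelihood $L_n$. Fan and Li (2001) proposed to select and estimate parameters by maximizing

$$Q_n(\beta)=L_n(\beta)-n\sum_{j=1}^{p}p_\lambda(|\beta_j|).$$

Suppose that the true parameter is $\beta_0=(\beta_{0S},0)$, where $S=\{1,\dots,s\}$ is its support. An estimator has the oracle property if it identifies $S$ and has the efficient normal limit of the submodel $S$. We let $p$, $s$, $\lambda$ and the model depend on $n$, and ask how fast $s$ can grow.

1.2. *Earlier work.* Fan and Peng (2004) proved the oracle property under coordinatewise moment bounds on three derivatives of the log-likelihood, assuming $p^5/n\to0$ and $\lambda\gg\sqrt{p/n}$. They remarked that additional structure should permit $p^3/n\to0$, the rate of Huber (1973). Kwon and Kim (2012) allowed $p$ to exceed $n$ in general likelihood models, with a fifth-power restriction on $s$. For generalized linear models, Fan and Lv (2011) obtained the oracle property when $s=o(n^{1/3})$. See Kim, Choi and Oh (2008) and Loh and Wainwright (2017) for related selection results.

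Rates close to $p^2/n\to0$ are known under conditions that control the derivatives in every direction [Portnoy (1988), He and Shao (2000) and Lin et al. (2024)]. Gauss and Nagler (2024) developed such a theory for penalized estimating equations. Their smoothness condition makes the Taylor remainder negligible throughout a ball of radius of order $\sqrt{s/n}$. The examples of Section 4 show that coordinatewise bounds do not provide this in the ranges considered here.

1.3. *Main results.* We prove asymptotic normality under the following conditions.

| Conditions on the likelihood | SCAD-type penalty | Penalty with slope $O(n^{-1/2})$ at the signals |
|---|---|---|
| Fan–Peng bounds at $\beta_0$ | $s^4/n\to0$ | $s^5/n\to0$ |
| Fan–Peng bounds near $\beta_0$ | $s^3/n\to0$ | $s^4/n\to0$ |
| Generalized linear model, bounded covariates | $s^2/n\to0$ | $s^3/n\to0$ |

The upper left entry is optimal up to a factor $\log^2s$. The other entries, except the lower right one, are shown to be exactly optimal. Under light tails, $\lambda$ and the smallest signal need only be of larger order than $\sqrt{\log p/n}$ for SCAD.

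Two observations produce the gains for general likelihoods, each worth one power of $s$.

1. The Taylor remainder is needed only at a sample mean. It is smaller there, by a factor $\sqrt s$, than its worst-case bound over the ball.
2. The third Bartlett identity [Bartlett (1953)] and Bessel's inequality reduce the Frobenius norm of the expected third derivative from $s^{3/2}$ to $s$.

The tools are classical: Lindeberg's telescoping argument, Le Cam's root densities and chaining. As in Fan and Lv (2011), we first solve the problem on $S$ and then check the other coordinates.

1.4. *Outline of the paper.* Section 2 introduces the penalties and Section 3 states the asymptotic results. Section 4 gives the examples that prove optimality. The main proofs are in Section 5, and two probabilistic lemmas are in the Appendix.

## 2. Penalty function.

The penalty is continuous on $[0,\infty)$, differentiable on $(0,\infty)$ and zero at the origin. It affects the nonzero coefficients through

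$$\mathbf b=\{p_\lambda'(|\beta_{0j}|)\operatorname{sgn}\beta_{0j}\}_{j\le s},\qquad \Sigma_\lambda=\operatorname{diag}\{p_\lambda''(|\beta_{0j}|)\}_{j\le s}.$$

We call it *SCAD-type* if it satisfies condition (A) below and is constant on $(C_0\lambda,\infty)$ for a fixed $C_0$. Examples are SCAD, the hard thresholding penalty and the MCP of Zhang (2010). For these penalties, condition (H) below gives $\mathbf b=0$ and $\Sigma_\lambda=0$.

## 3. Properties of penalized likelihood estimation.

Throughout, $s\ge1$, $p\ge2$ and $\tau=\sqrt{s/n}$. Constants $c,C>0$ do not depend on $n$. We write $\|\cdot\|$ for the Euclidean, operator or $L^2$ norm, $\|\cdot\|_F$ for the Frobenius norm of an array, and $P_n$ for the sample average.

### 3.1. *Regularity conditions.*

3.1.1. *Conditions on the penalty.* We keep the lettering of Fan and Peng (2004).

(A) $\liminf_n\liminf_{t\to0+}p_\lambda'(t)/\lambda>0$.

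(B) $\|\mathbf b\|_\infty=O(n^{-1/2})$.

(C) $\|\Sigma_\lambda\|\to0$.

(D) For fixed $C_0$ and $D$, the function $p_\lambda''$ is $D$-Lipschitz on $(C_0\lambda,\infty)$.

3.1.2. *Conditions on the likelihood.* Let $\ell=\log f(V,\beta)$ be the log-likelihood of one observation, with partial derivatives $\ell_j,\ell_{jk},\ell_{jkl}$. The symbol $\nabla$ refers to the first $s$ coordinates. Put

$$\bar S=n^{-1}\nabla L_n(\beta_0),\qquad I=n\operatorname{cov}(\bar S),\qquad J=I+\Sigma_\lambda .$$

(E) The observations are i.i.d., the model is identifiable, and its densities have a common support. At $\beta_0$, $E\ell_j=0$ and $E\ell_j\ell_k=-E\ell_{jk}$ for all $j,k$.

(F) The eigenvalues of $I$ lie in $[c,C]$. At $\beta_0$, $E\ell_j^4\le C$ and $E\ell_{jk}^2\le C$ for all $j,k$.

(G) An open set $\omega$ contains $\{(\beta_S,0):\|\beta_S-\beta_{0S}\|\le\rho_n\}$, where $\rho_n/\tau\to\infty$. On $\omega$, $\ell$ is three times continuously differentiable and $|\ell_{jkl}|\le M_{jkl}(V)$, where $EM_{jkl}^2\le C$.

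Fan and Peng state these conditions for a generic parameter value. They may therefore be read at $\beta_0$ only, as above, or as follows.

(U) The identities in (E) and the upper bounds in (F) and (G) hold at every $\beta\in\omega$, with expectations taken under $f(\cdot,\beta)$.

For generalized linear models we replace (E)–(G) by a single condition.

(L) The responses $Y_i$ are independent, with densities $\exp\{y\theta_i-\kappa(\theta_i)\}$ in a fixed nondegenerate exponential family. Here $\theta_i=x_i^T\beta$, the design is deterministic, and $|x_{ij}|\le C$. The true values $\theta_{0i}$ lie in a fixed compact subset of the interior of the natural parameter space. With $z_i=(x_{ij})_{j\le s}$, the eigenvalues of $n^{-1}\sum_i z_iz_i^T$ lie in $[c,C]$.

We say that the model has **index** $\nu=4$ under (E)–(G), $\nu=3$ under (E)–(G) and (U), and $\nu=2$ under (L).

Set $B_n=1$ under (L) or if $p=s$. Otherwise, with derivatives evaluated at $\beta_0$, set

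$$B_n^2=1+E\max_{j>s}P_n\Big\{\ell_j^2+\frac sn\sum_{k\le s}\ell_{jk}^2+\frac{s^3}{n^2}\sum_{k,l\le s}M_{jkl}^2\Big\}.$$

The last two conditions concern the signal and the tuning parameter.

(H) $\min_{j\le s}|\beta_{0j}|\ge(C_0+1)\lambda$.

(I) $\lambda\big/\big(B_n\sqrt{\log p/n}+\|\mathbf b\|\big)\to\infty$.

Suppose that $s^3\le n$. By (F), $E\max_jP_n\ell_j^2\le C+C\sqrt{p/n}$. Bounding the other maxima by sums gives $B_n^2\le C(1+ps^2/n)$. Hence (I) follows from (B) and the conditions $\lambda\to0$ and $\lambda\sqrt{n/p}\to\infty$ of Fan and Peng.

Moreover, $B_n=O(1)$ if $ps^2=O(n)$, or if the derivatives and their envelopes are bounded. If they have bounded moments of order $2d\ge4$, the Marcinkiewicz–Zygmund inequality gives $B_n^2\le C(1+p^{1/d}n^{-1/2})$. Already for normal means, SCAD needs $\lambda$ of order at least $\sqrt{\log(p-s)/n}$ to select the correct model.

### 3.2. *Oracle properties.*

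Define

$$\epsilon_n=s^{(\nu-1)/2}\big(\sqrt s/n+\|\mathbf b\|^2\big).$$

THEOREM 1 (Existence and expansion). *Let the model have index $\nu\in\{2,3,4\}$. Assume* (A)–(D), (H), (I) *and $s^\nu/n\to0$. With probability tending to 1, $Q_n$ has a strict local maximizer $\hat\beta$ with $\hat\beta_{S^c}=0$ and $\|\hat\beta-\beta_0\|_\infty\le\lambda/2$. It satisfies*

$$\big\|\hat\beta_S-\beta_{0S}-J^{-1}(\bar S-\mathbf b)\big\|=O_p(\epsilon_n).\tag{3.1}$$

*In particular, $\|\hat\beta-\beta_0\|=O_p(\sqrt{s/n})$.*

THEOREM 2 (Oracle property). *Under the conditions of Theorem 1, suppose that $\sqrt n\,\epsilon_n\to0$. This is automatic if $\|\mathbf b\|^2=O(\sqrt s/n)$, and it always holds if $s^{\nu+1}/n\to0$. For fixed $q$ and $q\times s$ matrices $A_n$ with $A_nA_n^T\to G$,*

$$\sqrt n\,A_nI^{-1/2}J\big(\hat\beta_S-\beta_{0S}+J^{-1}\mathbf b\big)\xrightarrow{\mathcal D}\mathcal N(0,G).\tag{3.2}$$

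For a SCAD-type penalty, $\hat\beta$ equals the local maximum likelihood estimator of the submodel $S$ with probability tending to 1. The only growth condition on $s$ is then $s^\nu/n\to0$, and the error in (3.1) is $O_p(s^{\nu/2}/n)$.

In the setting of Fan and Peng, the estimator is also unique in the following sense. Suppose that the likelihood conditions and the growth condition hold with $s$ replaced by $p$, that $\lambda\sqrt{n/p}\to\infty$, and that $p_\lambda'\ge c\lambda$ on $(0,c\lambda)$. Then, for each fixed $K$ and with probability tending to 1, every local maximizer within distance $K\sqrt{p/n}$ of $\beta_0$ equals $\hat\beta$.

### 3.3. *Estimation of the covariance matrix.*

Let $\hat J=-n^{-1}\nabla^2L_n(\hat\beta)+\operatorname{diag}\{p_\lambda''(|\hat\beta_j|)\}_{j\le s}$. Let $\hat I$ be the sample covariance matrix of the scores $\nabla\ell$ at $\hat\beta$.

THEOREM 3 (Sandwich formula). *Under the conditions of Theorem 1,*

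$$\|\hat J^{-1}\hat I\hat J^{-1}-J^{-1}IJ^{-1}\|=o_p(1).$$

### 3.4. *Likelihood ratio test.*

Consider $H_0:A_n\beta_{0S}=0$, where $A_nA_n^T=\mathrm{Id}_q$ and $q$ is fixed.

THEOREM 4. *Assume the conditions of Theorem 1, $\sqrt n\|\mathbf b\|\to0$ and $H_0$. With probability tending to 1, $Q_n$ has a local maximizer $\tilde\beta$ subject to $A_n\beta_S=0$, with $\|\tilde\beta-\beta_0\|=O_p(\sqrt{s/n})$, such that*

$$2\{Q_n(\hat\beta)-Q_n(\tilde\beta)\}\xrightarrow{\mathcal D}\chi_q^2 .$$

## 4. Examples.

We use two penalties: SCAD, and the *tilted* penalty obtained by adding $t/\sqrt n$ to SCAD at the point $t$.

THEOREM 5 (Optimality). *In each of the following cases there are models with $p=s$ satisfying all conditions of Theorem 2 other than the growth conditions:*

- (a) *index 3, SCAD, $s^3\asymp n$;*
- (b) *index 3, tilted penalty, $s^4\asymp n$;*
- (c) *index 4, SCAD, $s^4\asymp n\log^2s$;*
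- (d) *index 4, tilted penalty, $s^5\asymp n$;*
- (e) *index 2, SCAD, $s^2=n$, along a subsequence.*

*For these models and suitable unit vectors $\alpha_n$, any local maximizers with $\|\hat\beta-\beta_0\|_\infty\le\min_j|\beta_{0j}|/2$ satisfy*

$$\sqrt n\,\alpha_n^T(\hat\beta-\beta_0+I^{-1}\mathbf b)\xrightarrow{\mathcal D}\mathcal N(\mu,\sigma^2),\qquad\mu\ne0.$$

*Thus* (3.2) *fails.*

In (a)–(d), take $\beta_0=\mathbf 1$, $\lambda=n^{-1/4}$ and $\delta=\beta-\beta_0$. Then $\Sigma_\lambda=0$ and $\mathbf b=b\mathbf 1$, with $b=0$ for SCAD and $b=n^{-1/2}$ for the tilted penalty. The local maximizers in question solve $n^{-1}\nabla L_n=\mathbf b$.

We use the $m\times m$ Hartley matrix $H_{jk}=\cos(2\pi jk/m)+\sin(2\pi jk/m)$. It is symmetric and satisfies $H^2=m\,\mathrm{Id}$. The matrix $\Gamma_m=\mathrm{Id}+H/(2\sqrt m)$ has eigenvalues in $[1/2,3/2]$. If $\bar Y\sim\mathcal N(0,\Gamma_m/n)$, then $n\bar Y^TH\bar Y$ has mean $m^{3/2}/2+O(m)$ and variance $O(m^2)$. Hence

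$$\bar Y^TH\bar Y=\zeta\{1+o_p(1)\},\qquad \zeta=m^{3/2}/(2n).\tag{4.1}$$

4.1. *A curved normal model.* Write $\delta=(t,u)\in\mathbb R\times\mathbb R^m$. Let $F$ be a symmetric matrix with entries bounded by $\sqrt2$, and let $\Gamma$ have eigenvalues in $[1/2,3/2]$. Each observation consists of independent variables

$$X\sim\mathcal N(\phi,1),\qquad Y\sim\mathcal N(u,\Gamma),\qquad\text{where }\phi=t+u^TFu/2 .$$

On $\omega=\{\|u\|<1/\|F\|\}$ we have $\|\nabla\phi\|\le\sqrt2$ and $|\phi_{jk}|\le\sqrt2$. The information matrix is $\nabla\phi\nabla\phi^T+\operatorname{diag}(0,\Gamma^{-1})$, and

$$\ell_{jkl}=-(\phi_j\phi_{kl}+\phi_k\phi_{jl}+\phi_l\phi_{jk}).$$

So the model has index 3 whenever $\|F\|\tau\to0$. The estimating equations are

$$\bar X-\phi=b,\qquad \Gamma^{-1}(\bar Y-u)+bFu=b\mathbf 1 .$$

For (a), take $F=H$, $\Gamma=\Gamma_m$ and $m^3/n\to1$. Then $\hat u=\bar Y$, and (4.1) gives $\sqrt n\,\hat t\to\mathcal N(-1/4,1)$.

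For (b), take $F=\mathbf 1\mathbf 1^T$, $\Gamma=\mathrm{Id}$ and $m^4/n\to1$. Then

$$\mathbf 1^T\hat u=\frac{\mathbf 1^T\bar Y-bm}{1-bm}=-bm\{1+o_p(1)\}.$$

Hence $\sqrt n(\hat t+b)\to\mathcal N(-1/2,1)$.

4.2. *A normal model with a rare outcome.* Let $h\to0$. Let $w$ be a smooth function on $\mathbb R^s$ that vanishes near $0$, and whose partial derivatives of order $k=0,\dots,3$ are bounded by $Ch^{-k}$. Put $\Lambda=h^3w^8$. With probability $(1-\eta)\{1-\Lambda(\delta)\}$, the observation is drawn from $\mathcal N(\delta,\Gamma)$. Otherwise it is an extra point $*$.

On $\mathbb R^s$, the third derivatives of $\ell$ are those of $\log(1-\Lambda)$, and they are bounded by $C$. At $*$,

$$\ell=\log\eta+\log\{1+(1-\eta)h^3(\eta^{-1/8}w)^8\}.$$

The first three derivatives of $\log(1+y^8)$ are bounded. So the third derivatives of $\ell$ at $*$ are at most $C_n\eta^{-3/8}$, with $C_n$ independent of $\eta$. Choose $\eta\le n^{-2}$ so that $C_n^2\eta^{1/4}\le1$. Then (E)–(G) hold with $\omega=\mathbb R^s$ and $I=(1-\eta)\Gamma^{-1}$.

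With probability tending to 1, the point $*$ is not observed. The estimating equation is then

$$\delta=\bar V-\Gamma\{\mathbf b+\nabla\Lambda/(1-\Lambda)\},\qquad\text{where }\|\nabla\Lambda\|\le C\sqrt s\,h^2.\tag{4.2}$$

Fix a smooth function $\Phi$ supported in $[-1/2,1/2]$, with $\Phi(0)=1$ and $\Phi'(0)=1/8$.

For (d), take $\Gamma=\mathrm{Id}$, $s^5/n\to1$, $h=s/\sqrt n$ and $w=\Phi(1+\mathbf 1^T\delta/h)$. By (4.2), $\mathbf 1^T\hat\delta=-h+O_p(\sqrt{s/n})$. Thus $\nabla\Lambda(\hat\delta)=h^2\{1+o_p(1)\}\mathbf 1$. With $\alpha_n=\mathbf 1/\sqrt s$, the limit is $\mathcal N(-1,1)$.

For (c), write $\delta=(u,v)\in\mathbb R^m\times\mathbb R^m$. Take $\Gamma=\operatorname{diag}(\Gamma_m,\mathrm{Id})$, $m^4/(n\log^2m)\to1$ and $h^2=\zeta/\log m$. Let $\chi$ be smooth, supported in $[1/2,2]$ and equal to 1 near 1. Define

$$g(u)=\frac1m\sum_i\cosh\frac{(Hu)_i}{h},\qquad w=\chi(g(u))\,\chi\Big(\frac{u^THu}{\zeta}\Big)\,\Phi\Big(\frac{\mathbf 1^Tv}{h}\Big).$$

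The derivatives of $g$ of order $k$ are at most $(\sqrt2/h)^kg$. Where $g\le2$, we have $\|Hu\|_\infty\le h\log(4m)$. There the first and second derivatives of $u^THu/\zeta$ are $O(h^{-1})$ and $O(h^{-2})$. Hence $w$ has the required bounds.

Since $\sqrt{nm}\,h^2\to1/2$, equation (4.2) gives $\|\hat\delta-\bar V\|\le Cn^{-1/2}$. Together with (4.1), this yields

$$\|H\hat u\|_\infty=O_p(\sqrt{m\log m/n})=o_p(h),\qquad \mathbf 1^T\hat v=o_p(h),\qquad \hat u^TH\hat u=\zeta\{1+o_p(1)\}.$$

Both factors $\chi$ therefore equal 1 at $\hat\delta$, and the gradient of $\Lambda$ in $v$ is $h^2\{1+o_p(1)\}\mathbf 1$. With $\alpha_n=(0,\mathbf 1/\sqrt m)$, the limit is $\mathcal N(-1/2,1)$.

4.3. *Poisson regression.* The quadratic barrier is known for exponential families [Portnoy (1988)]. We check that it persists under (L) and (H).

Let $m=4^l$ and $n=m^2$. Let $H_*$ be the Sylvester–Hadamard matrix of order $m$, and use each of its rows as a covariate vector $m$ times. The vector $\theta_0=(1,1,1,-1)^{\otimes l}$ satisfies $H_*\theta_0=\sqrt m\,\theta_0$. Take $\beta_0=\theta_0/\sqrt m$ and $\lambda=n^{-1/3}$. Then (L), (H) and (I) hold.

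Let $\bar Y_g$ be the mean response in group $g$, and put $d_g=\bar Y_ge^{-\theta_{0g}}-1$. The $d_g$ are independent and centered, with variance $e^{-\theta_{0g}}/m$ and fourth moment $O(m^{-2})$. The first coordinate of the estimator satisfies

$$\sqrt n(\hat\beta_1-\beta_{01})=\sum_g\log(1+d_g)=\sum_gd_g-\frac12\sum_gd_g^2+o_p(1).$$

Since $\sum_g\theta_{0g}=\sqrt m$, the limit is $\mathcal N(-\tfrac12\cosh1,\cosh1)$. This proves (e) and completes the proof of Theorem 5. □

Three points are not settled here. A factor $\log^2s$ separates (c) from Theorem 2. We do not prove that the lower right entry of the table is optimal. Finally, the set $\omega$ in (a) and (b) is much larger than the estimation error, as (G) requires, but it shrinks with $n$. We do not determine the best exponent when (U) is imposed on a ball of fixed radius.

## 5. Proofs of theorems.

For $\delta\in\mathbb R^s$, an argument $\delta$ means evaluation at $(\beta_{0S}+\delta,0)$. Write $\bar L=L_n/n$ and $Pg=EP_ng$. For $j\le p$, put

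$$I_j=P\{\ell_j(0)\nabla\ell(0)\},\qquad R_j(\delta)=P\ell_j(\delta)+I_j^T\delta,$$

and let $R=(R_1,\dots,R_s)$. The Cauchy–Schwarz inequality gives $\|I_j\|\le C$.

For every index, $E\|\nabla\ell(0)\|^4\le Cs^2$. Consequently,

$$E\|P_n\nabla\ell(0)\nabla\ell(0)^T-I\|_F^2\le Cs^2/n.\tag{5.1}$$

By (5.1) and Lemma 9(i), any $p$ or fewer deterministic vectors $u_j$ with $\|u_j\|\le C$ satisfy

$$\max_j|u_j^T\bar S|=O_p(\sqrt{\log p/n}).\tag{5.2}$$

Under (E)–(G), $R_j$ is twice continuously differentiable and vanishes with its gradient at $0$. Also $\partial_k\partial_lR_j=E\ell_{jkl}(\delta)$. Thus

$$\|\nabla^2R\|_F\le Cs^{3/2},\qquad\|\nabla R_j(\delta)\|\le Cs\|\delta\|,\qquad|R_j(\delta)|\le Cs\|\delta\|^2.\tag{5.3}$$

Condition (U) improves these bounds. Let $\psi(\delta)$ be the square root of the density, regarded as an element of $L^2$, and set

$$\Psi(\delta)=\psi(\delta)-\psi(0)-\delta^T\nabla\psi(0).$$

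LEMMA 6. *Let the model have index 3, and let $\|\delta\|<\min(\rho_n,s^{-1/2})$. Then*

$$\|\nabla^2R(\delta)\|_F\le Cs,\qquad\sum_{k,l\le s}\|\partial_k\partial_l\Psi(\delta)\|^2\le Cs^2,$$

$$\max_{j\le p}|R_j(\delta)|\le C\|\Psi(\delta)\|+C\sqrt s\,\|\delta\|^2 .$$

PROOF. We have $\partial_k\psi=\ell_k\psi/2$ and $\partial_k\partial_l\psi=(\ell_{kl}/2+\ell_k\ell_l/4)\psi$. By (U), the second bound follows, and $\Delta=\psi(\delta)-\psi(0)$ satisfies $\|\Delta\|\le C\|\delta\|$.

For $j,k,l\le s$, condition (U) gives $\int\partial_j\partial_kf=0$ and $\int|\partial_j\partial_k\partial_lf|\le C$ throughout the ball. Fubini's theorem along coordinate segments shows that $\int\partial_j\partial_k\partial_lf=0$ for almost every $\delta$. At such $\delta$,

$$-E_\delta\ell_{jkl}=E_\delta\{\ell_j(\ell_{kl}+\ell_k\ell_l)\}+E_\delta(\ell_k\ell_{jl})+E_\delta(\ell_l\ell_{jk}).$$

The largest eigenvalue of the information matrix is bounded, so $\sum_{j\le s}(E_\delta\ell_jZ)^2\le CE_\delta Z^2$ for every $Z$. Apply this to the score index in each of the three arrays on the right. Each array then has Frobenius norm at most $Cs$.

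Changing the measure costs at most

$$|E_0\ell_{jkl}(\delta)-E_\delta\ell_{jkl}(\delta)|\le\|M_{jkl}\{\psi(0)+\psi(\delta)\}\|\,\|\Delta\|\le C\|\delta\|.$$

Hence $\|\nabla^2R(\delta)\|_F\le Cs+Cs^{3/2}\|\delta\|\le Cs$ almost everywhere. By continuity, the bound holds everywhere.

For any $j\le p$, the identity $E_\delta\ell_j(\delta)=0$ gives

$$E_0\ell_j(\delta)=-\big\langle\ell_j(\delta)\{\psi(0)+\psi(\delta)\},\Delta\big\rangle .$$

Both $\ell_j(\delta)\psi(0)$ and $\ell_j(\delta)\psi(\delta)$ lie within $C\|\delta\|_1$ of $\ell_j(0)\psi(0)$ in $L^2$. For the first, use Taylor's formula and $\|\delta\|_1\le1$. For the second, integrate $\partial_k(\ell_j\psi)=(\ell_{jk}+\ell_j\ell_k/2)\psi$. Substituting $\Delta=\delta^T\nabla\psi(0)+\Psi(\delta)$, we obtain

$$R_j(\delta)=-2\langle\ell_j(0)\psi(0),\Psi(\delta)\rangle+O(\|\delta\|_1\|\delta\|)$$

uniformly in $j$. This proves the third bound. □

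LEMMA 7. *Assume the conditions of Theorem 1. Let $\Pi$ be a deterministic $s\times s$ matrix with $\|\Pi\|\le C$, and put $W=\Pi(\bar S-\mathbf b)$. Then:*

(i) *for every fixed $K$, $\sup_{\|\delta\|\le K\tau}\|\nabla^2\bar L(\delta)+I\|=o_p(1)$;*

(ii) *$\|\nabla\bar L(W)-\bar S+IW\|=O_p(\epsilon_n)$;*

(iii) *if $\|\hat\delta-W\|=O_p(\epsilon_n)$, then*

$$\max_{j>s}|\partial_j\bar L(\hat\delta)+I_j^T\hat\delta|=O_p\big(B_n\sqrt{\log p/n}+\epsilon_n\big).$$

PROOF. By (B), $\|\mathbf b\|\le C\tau$. Thus $\|W\|=O_p(\tau)$ and

$$\epsilon_n=o(n^{-1/2}+\|\mathbf b\|)=o(\tau).\tag{5.4}$$

We may therefore work in a ball of radius $K\tau$, with $K$ fixed and large.

*Indices 3 and 4.* By (5.3) and Lemma 6, $\|\nabla^2R\|_F\le\gamma$ with $\gamma=Cs^{(\nu-1)/2}$. Decompose

$$\nabla^2\bar L(\delta)+I=Z_0+Z(\delta)+\nabla R(\delta),$$

where $Z_0=(P_n-P)\nabla^2\ell(0)$ and $Z(\delta)=(P_n-P)\{\nabla^2\ell(\delta)-\nabla^2\ell(0)\}$.

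By (F), $\|Z_0\|_F=O_p(s/\sqrt n)$. The function $\ell_{jk}$ has Lipschitz constant $(\sum_{l\le s}M_{jkl}^2)^{1/2}$. Applying Lemma 9(ii) to each entry and summing gives $\sup\|Z(\delta)\|_F=O_p(s^{5/2}/n)$. Finally, $\|\nabla R(\delta)\|\le\gamma K\tau\to0$. This proves (i).

Next,

$$\nabla\bar L(W)-\bar S+IW=Z_0W+\int_0^1Z(tW)W\,dt+R(W).$$

The first two terms are $O_p(s^{3/2}/n+s^3/n^{3/2})=O_p(\epsilon_n)$. The third is $O_p(\epsilon_n)$ by Lemma 8. This proves (ii).

For (iii), let $g_j(\delta)=\ell_j(\delta)-\ell_j(0)-\delta^T\nabla\ell_j(0)$. Then

$$\partial_j\bar L(\delta)+I_j^T\delta=P_n\ell_j(0)+\delta^T(P_n-P)\nabla\ell_j(0)+(P_n-P)g_j(\delta)+R_j(\delta).$$

Apply Lemma 9(i) to the first two terms. Apply Lemma 9(ii) to the third, with Lipschitz constant $K\tau(\sum_{k,l\le s}M_{jkl}^2)^{1/2}$, and use $s+\log p\le Cs\log p$. By the definition of $B_n$, all three terms are $O_p(B_n\sqrt{\log p/n})$, uniformly in $j>s$ and $\delta$.

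For index 4, (5.3) gives $\max_j|R_j(\hat\delta)|=O_p(s^2/n)=O_p(\epsilon_n)$. For index 3, Lemma 6 and Lemma 8, applied to $\Psi$, give $\max_j|R_j(W)|=O_p(\epsilon_n)$. Replacing $W$ by $\hat\delta$ costs $O_p(s\tau\epsilon_n)=o_p(\epsilon_n)$, by (5.3).

*Index 2.* On the ball, $\max_i|z_i^T\delta|\le CK\sqrt s\,\tau\to0$. The function $\kappa'''$ is bounded near the true linear predictors, so $\|\nabla^2\bar L(\delta)+I\|\le CK\sqrt s\,\tau$. This proves (i).

With $e_i=Y_i-\kappa'(\theta_{0i})$, Taylor's formula gives

$$\partial_j\bar L(\delta)+I_j^T\delta=\frac1n\sum_ix_{ij}e_i-\frac1n\sum_ix_{ij}r_i,\qquad|r_i|\le C(z_i^T\delta)^2.$$

The last term is $O(\|\delta\|^2)$ uniformly in $j$. Hence (iii) follows from Lemma 9(i) and $|x_{ij}|\le C$.

For (ii), the eigenvalue bound in (L) gives

$$\Big\|\frac1n\sum_iz_ir_i\Big\|^2\le\frac Cn\sum_i(z_i^TW)^4\qquad\text{at }\delta=W.$$

Now $z_i^T\Pi\bar S$ is a linear combination of the independent errors $e_l$. Its squared coefficients sum to at most $Cs/n$, so its fourth moment is at most $Cs^2/n^2$. Also,

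$$\frac1n\sum_i(z_i^T\Pi\mathbf b)^4\le\max_i(z_i^T\Pi\mathbf b)^2\cdot C\|\mathbf b\|^2\le Cs\|\mathbf b\|^4.$$

These two bounds prove (ii). □

PROOF OF THEOREM 1. For later use, we restrict $\delta$ to the column space of a deterministic matrix $N$ with orthonormal columns. Theorem 1 is the case $N=\mathrm{Id}$. Put

$$\Pi=N(N^TJN)^{-1}N^T,\qquad W=\Pi(\bar S-\mathbf b).$$

Then $\|\Pi\|\le C$ and $N^T(\bar S-\mathbf b-JW)=0$.

For $j\le s$, let $\pi_j(t)=p_\lambda(|\beta_{0j}+t|)$ on $|t|\le\lambda/2$. Continue $\pi_j$ to the real line with constant second derivative on each side. By (D) and (H), $\pi_j''$ is $D$-Lipschitz. Define

$$\bar Q(\delta)=\bar L(\delta)-\sum_{j\le s}\pi_j(\delta_j).$$

By Lemma 7(i) and a diagonal argument, there is a sequence $K_n\to\infty$ such that

$$\sup_{\|\delta\|\le K_n\tau}\|\nabla^2\bar Q(\delta)+J\|=o_p(1).\tag{5.5}$$

Thus $\bar Q$ is strongly concave on this ball with probability tending to 1. Let $\hat\delta$ be its maximizer on the intersection of the ball with the subspace.

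The gradient of the penalty term at $W$ is $\mathbf b+\Sigma_\lambda W+O(\|W\|^2)$, and $s/n\le\epsilon_n$. Lemma 7(ii) therefore gives $\|N^T\nabla\bar Q(W)\|=O_p(\epsilon_n)$. Strong concavity yields

$$\|\hat\delta-\Pi(\bar S-\mathbf b)\|=O_p(\epsilon_n).\tag{5.6}$$

In particular, $\hat\delta$ is interior to the ball with probability tending to 1.

Apply (5.2) to the rows of $\Pi$ and to the vectors $\Pi I_j$. With (5.4), (5.6) and (I), we obtain

$$\|\hat\delta\|_\infty+\max_{j>s}|I_j^T\hat\delta|=O_p\big(\sqrt{\log p/n}+\|\mathbf b\|+\epsilon_n\big)=o_p(\lambda).$$

So $\bar Q$ agrees with $Q_n/n$ near $\hat\delta$. Lemma 7(iii) also gives $\max_{j>s}|\partial_j\bar L(\hat\delta)|=o_p(\lambda)$.

By (A), $p_\lambda(t)\ge c\lambda t$ for all sufficiently small $t>0$. By continuity of the gradient, on a neighborhood of $\hat\beta=(\beta_{0S}+\hat\delta,0)$ we have

$$Q_n(\beta_S,\beta_{S^c})\le Q_n(\beta_S,0)-nc\lambda\|\beta_{S^c}\|_1/2 .$$

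Hence $\hat\beta$ is a strict local maximizer, and (5.6) is (3.1). □

To prove the uniqueness statement after Theorem 2, apply Lemma 7(i) to all $p$ coordinates. Its proof does not use that the coordinates are nonzero. On the ball of radius $K\sqrt{p/n}$, the full gradient of $\bar L$ is then $O_p(\sqrt{p/n})=o_p(\lambda)$. No nonzero coordinate outside $S$ can satisfy its stationarity equation there. On the remaining coordinates $Q_n$ is strictly concave, so the local maximizer is unique.

PROOF OF THEOREM 2. By (3.1), the left side of (3.2) equals $\sqrt n\,A_nI^{-1/2}\bar S+o_p(1)$. The leading term is a sum of independent centered vectors with total covariance $A_nA_n^T$. Their fourth moments sum to $O(s^2/n)=o(1)$. Lyapunov's theorem gives (3.2). □

PROOF OF THEOREM 3. Lemma 7(i) and (D) give $\|\hat J-J\|=o_p(1)$ and $\|\nabla\bar L(\hat\delta)\|=O_p(\tau)$. By (5.1) and the Cauchy–Schwarz inequality, $\|\hat I-I\|=o_p(1)$ will follow from

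$$\sup_{\|u\|=1}P_n\big[u^T\{\nabla\ell(\hat\delta)-\nabla\ell(0)\}\big]^2=o_p(1).$$

For indices 3 and 4, Taylor's formula bounds the left side by $O_p(s^2\tau^2+s^3\tau^4)=o_p(1)$. For index 2, it is at most $C\max_i(z_i^T\hat\delta)^2=O_p(s^2/n)$. The eigenvalues of $I$ and $J$ are bounded away from zero and infinity, so the theorem follows. □

PROOF OF THEOREM 4. In the proof of Theorem 1, let the columns of $N$ span the kernel of $A_n$. This produces $\tilde\beta=(\beta_{0S}+\tilde\delta,0)$. Put $\Omega=A_nJ^{-1}A_n^T$. Then

$$J^{-1}-N(N^TJN)^{-1}N^T=J^{-1}A_n^T\Omega^{-1}A_nJ^{-1}.$$

Since $\epsilon_n+\|\mathbf b\|=o(n^{-1/2})$, equation (5.6) gives

$$\sqrt n(\hat\delta-\tilde\delta)=J^{-1}A_n^T\Omega^{-1}U_n+o_p(1),\qquad U_n=\sqrt n\,A_nJ^{-1}\bar S=O_p(1).$$

Expand $\bar Q$ about its stationary point $\hat\delta$ and use (5.5). We obtain

$$2\{Q_n(\hat\beta)-Q_n(\tilde\beta)\}=U_n^T\Omega^{-1}U_n+o_p(1).$$

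By (C), $\operatorname{cov}(U_n)=\Omega+o(1)$. Lyapunov's theorem gives $\Omega^{-1/2}U_n\to\mathcal N(0,\mathrm{Id}_q)$. □

## APPENDIX

In the next lemma, $R$ takes values in an $L^2$ space over a $\sigma$-finite measure, and derivatives are taken pointwise. Counting measure covers Euclidean values. We write $\|\nabla^2R\|_F^2=\sum_{k,l}\|\partial_k\partial_lR\|^2$, and similarly for $\nabla R$.

LEMMA 8. *Let $X_1,\dots,X_n$ be independent centered vectors in $\mathbb R^s$, with $\|\operatorname{cov}X_i\|\le C$, $E\|X_i\|^4\le Cs^2$ and $s^2\le n$. Let $W=w_0+n^{-1}\sum_iX_i$, where $w_0$ is deterministic and $\|w_0\|\le C\tau$. Suppose that $R$ is twice continuously differentiable, with $R(0)=0$ and $\nabla R(0)=0$. Suppose also that $\|\nabla^2R\|_F\le\gamma$ on a ball about $0$ whose radius is of larger order than $\tau$. Then*

$$\|R(W)\|=O_p\{\gamma(\sqrt s/n+\|w_0\|^2)\}.$$

PROOF. Fix a large $K$. Let $U$ be uniform on the unit ball of $\mathbb R^s$, and put $\tilde R(x)=ER(x+\tau U)$. For $\|x\|\le K\tau$, the divergence theorem gives

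$$\frac d{dt}ER(x+tU)=t\,E\Big\{\frac{1-\|U\|^2}{2}\sum_k\partial_k^2R(x+tU)\Big\},\qquad0\le t\le\tau.$$

We have $E(1-\|U\|^2)/2=1/(s+2)$ and $\|\sum_k\partial_k^2R\|\le\sqrt s\,\gamma$. Therefore

$$\|\tilde R(x)-R(x)\|\le\gamma\sqrt s/(2n).\tag{A.1}$$

On the same ball, $\|\nabla\tilde R\|_F\le\gamma(K+1)\tau$ and $\|\nabla^2\tilde R\|_F\le\gamma$.

The ratio of the volumes of the unit balls in dimensions $s-1$ and $s$ is at most $\sqrt s$. So the densities of $x+\tau U$ and $y+\tau U$ differ in $L^1$ by at most $2\sqrt s\|x-y\|/\tau$. It follows that

$$\|\nabla^2\tilde R(x)-\nabla^2\tilde R(y)\|_F\le2\gamma\sqrt n\,\|x-y\|.\tag{A.2}$$

Let $\xi_i=X_i/n$ and $W_i=w_0+\sum_{l\le i}\xi_l$. By Kolmogorov's inequality, $\max_i\|W_i\|\le K\tau$ with probability at least $1-C/K^2$. On this event, Taylor's formula and (A.2) give

$$\tilde R(W)-\tilde R(w_0)=T_1+T_2+T_3+T_4,$$

where

$$T_1=\sum_i\nabla\tilde R(W_{i-1})[\xi_i],\qquad T_2=\frac12\sum_i\nabla^2\tilde R(W_{i-1})[\xi_i\xi_i^T-E\xi_i\xi_i^T],$$

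$$T_3=\frac12\sum_i\nabla^2\tilde R(W_{i-1})[E\xi_i\xi_i^T],\qquad\|T_4\|\le C\gamma\sqrt n\sum_i\|\xi_i\|^3 .$$

Square brackets denote contraction over the derivative indices.

Insert the predictable indicators of $\{\|W_{i-1}\|\le K\tau\}$ into $T_1$ and $T_2$. This does not change them on the event, and it makes them martingales. Their second moments are at most $CK^2\gamma^2s/n^2$ and $C\gamma^2s^2/n^3$, respectively.

Since $\|E\xi_i\xi_i^T\|_F\le C\sqrt s/n^2$, we have $\|T_3\|\le C\gamma\sqrt s/n$. Also $T_4=O_p(\gamma s^{3/2}/n^{3/2})$. As $s^2\le n$, all four terms are $O_p(\gamma\sqrt s/n)$.

Now apply (A.1) at $W$ and at $w_0$, and use $\|R(w_0)\|\le\gamma\|w_0\|^2/2$. Since $K$ is arbitrary, the lemma follows. □

LEMMA 9. *Let the observations be independent, and let $j$ range over $d$ values.*

(i) *For Euclidean vector-valued functions $y_j(V)$,*

$$E\max_j\|(P_n-P)y_j\|^2\le C\,\frac{\log(2d)}n\,E\max_jP_n\|y_j\|^2 .$$

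(ii) *Suppose that $g_j(V,\delta)$ is real, vanishes at $\delta=0$, and is $m_j(V)$-Lipschitz on the ball $\|\delta\|\le r$ in $\mathbb R^s$. Then*

$$E\max_j\sup_{\|\delta\|\le r}|(P_n-P)g_j(\delta)|^2\le Cr^2\,\frac{s+\log(2d)}n\,E\max_jP_nm_j^2 .$$

PROOF. Symmetrize with independent random signs $\sigma_i$ and condition on the observations.

For (i), use the inequality of Pinelis (1994): for fixed vectors $y_i$ in a Hilbert space,

$$\Pr\Big(\Big\|\sum_i\sigma_iy_i\Big\|>t\Big)\le2\exp\Big\{-\frac{t^2}{2\sum_i\|y_i\|^2}\Big\}.$$

For (ii), the symmetrized process has sub-Gaussian increments with scale $(P_nm_j^2/n)^{1/2}\|\delta-\delta'\|$. The ball can be covered by $(3r/\varepsilon)^s$ balls of radius $\varepsilon\le r$. By Dudley's tail inequality [Vershynin (2018), Theorem 8.1.6], the supremum exceeds $Cr(P_nm_j^2/n)^{1/2}(\sqrt s+t)$ with probability at most $2e^{-t^2}$.

In both cases, take a union bound over $j$ and integrate the tail. □
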